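\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\bipyr}{bipyr}
\newcommand{\Pl}{\mathcal{P}}

\title[Almost simplicial polytopes]{Almost simplicial polytopes: short proofs of the lower and upper bound theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo, Pineda-Villavicencio, Ugon and Yost determined the extreme face numbers of $d$-polytopes with $n$ vertices in which every facet is a simplex, except possibly one with $d+s$ vertices, and they characterized the minimizers. We give a short elementary proof of their theorem. The polytope is reduced, one vertex at a time, to the pyramid over its exceptional facet: by contractions for the lower bound and by deletions for the upper bound. Faces of all dimensions are counted at once. No rigidity theory or commutative algebra is used, and the classical Lower Bound Theorem, with its equality case, is obtained rather than assumed.
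\end{abstract}

\maketitle

\section{Introduction}

Among the simplicial $d$-polytopes with $n$ vertices, the stacked polytopes $S(d,n)$ have the fewest faces and the cyclic polytope $C(d,n)$ has the most. These are the Lower Bound Theorem (LBT) of Barnette \cite{Bar71,Bar73} and the Upper Bound Theorem (UBT) of McMullen \cite{McM70}. We write $f_k$ for the number of $k$-dimensional faces.

\begin{theorem}[Classical LBT and UBT]\label{thm:classical}
If $P$ is a simplicial $d$-polytope with $n$ vertices, then $f_k(S(d,n))\le f_k(P)\le f_k(C(d,n))$ for $0\le k\le d-1$.
\end{theorem}

Nevo, Pineda-Villavicencio, Ugon and Yost \cite{NPUY} allowed one facet to be exceptional. In their terminology, $(P,F)$ is an \emph{ASP-pair}, and $P$ is an \emph{almost simplicial polytope} (ASP), if $F$ is a facet of $P$ and the remaining facets are simplices. The class $\Pl(d,n,s)$ consists of those $P$ with dimension $d$ and $n$ vertices for which $F$ has $d+s$ vertices. Thus $s\ge0$ and $n\ge d+s+1$. We take $d\ge3$, as there is nothing to prove in lower dimensions. The extremal members $S(d,n,s)$ and $C(d,n,s)$ of this class are described in Sections~\ref{sec:LBT} and~\ref{sec:UBT}.

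\begin{theorem}[LBT and UBT for ASP {\cite[Thm.~1.2]{NPUY}}]\label{thm:main}
Every $P\in\Pl(d,n,s)$ satisfies
\[f_k(S(d,n,s))\le f_k(P)\le f_k(C(d,n,s))\qquad(0\le k\le d-1).\]
If $d\ge4$ and the lower bound is attained for one $k\ge1$, then it is attained for every $k$, and the polytopes for which this happens are those described combinatorially in Theorem~\ref{thm:min}.
\end{theorem}

The only earlier proof known to us is the original one. Its lower bound rests on Whiteley's rigidity theorem \cite{Whi84}, on Kalai's monotonicity theorem \cite{Kal94}, and on the McMullen--Perles--Walkup (MPW) reduction to edges, with a modified reduction for the top two dimensions. The minimizers are found from Kalai's equality theorem \cite{Kal87} when $d\ge5$, and by a further analysis of stresses when $d=4$. The upper bound is derived in two ways: from the relative Stanley--Reisner theory of Adiprasito and Sanyal \cite{AS16}, and from a recursion obtained by following four shellings simultaneously.

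Our proof keeps the facet $F$ fixed and compares $P$ with the pyramid over $F$.

\begin{theorem}[Comparison with the pyramid]\label{thm:relative}
Let $(P,F)$ be an ASP-pair with $P\in\Pl(d,n,s)$. For $0\le k\le d-1$,
\begin{align}
f_k(P)-f_k(\pyr F)&\ge f_k(S(d,n))-f_k(S(d,d+s+1)),\label{eq:rel-lower}\\
f_k(P)-f_k(\pyr F)&\le f_k(C(d,n))-f_k(C(d,d+s+1)).\label{eq:rel-upper}
\end{align}
\end{theorem}

The bounds of Theorem~\ref{thm:main} follow by applying Theorem~\ref{thm:classical} to the simplicial polytope $F$. To prove \eqref{eq:rel-lower} we merge the vertices outside $F$ one by one, and observe that each merger destroys at least as many faces as a stacking creates. The last merger also identifies the minimizers, by one argument for all $d\ge4$. To prove \eqref{eq:rel-upper} we delete the same vertices one by one, and bound each loss by the $h$-vector of a vertex figure.

Several ingredients are borrowed. The order of the mergers (Lemma~\ref{lem:order}) is, in dual form, the one Barnette used to count edges \cite{Bar73}; see also \cite[\S19]{Bro83}. Contracting edges in cycles modulo $2$ is the basis of Fogelsanger's rigidity theorem \cite{Fog88}; see \cite{CJT}. The bistellar move in Lemma~\ref{lem:prime} goes back to \cite{Bar71} and appears in \cite{NPUY} for $d=4$. We also follow \cite{NPUY} in capping $F$ with a pyramid and in using prime decompositions. The comparison of $h$-vectors along a shelling is McMullen's \cite{McM70}. For $k=1$, inequality \eqref{eq:rel-lower} is the instance of Kalai's monotonicity theorem that is quoted in \cite{NPUY}. For $s=0$, elementary proofs of the LBT with its equality case were given by Blind and Blind \cite{BB99} and by Bagchi and Datta \cite{BD08}. What we add is the count in Proposition~\ref{prop:contract}, which replaces both rigidity and the MPW reduction, and the reduction of the upper bound to single deletions.

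\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and simplicial complexes}
Our references for standard facts are \cite{Gru03,Zie95}. Simplices are identified with their vertex sets, and $\partial\rho$ is the complex of proper subsets of $\rho$. A \emph{pseudomanifold} is a pure simplicial complex in which each ridge lies in exactly two facets, and any two facets are joined by a chain of facets with consecutive ones sharing a ridge. Simplicial spheres are taken to be piecewise linear. Their vertex links are again spheres, and in positive dimension they are pseudomanifolds. A set of vertices is \emph{connected} if it induces a connected graph.

The $h$-numbers of a $(d-1)$-dimensional simplicial complex $K$ are defined by
\[\sum_i h_i(K)x^i=\sum_{\tau\in K}x^{|\tau|}(1-x)^{d-|\tau|}.\]
Each $f_k$ is a linear combination of the $h_i$ with nonnegative coefficients depending only on $d$. In a shelling, each new facet adds $1$ to one of the $h_i$ and leaves the others unchanged. The boundary of a simplicial $d$-polytope $R$ with $N$ vertices satisfies the Dehn--Sommerville equations $h_i=h_{d-i}$ and McMullen's form of the UBT \cite[Lem.~8.26]{Zie95}:
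\begin{equation}\label{eq:McM}
h_i(R)\le\binom{N-d-1+i}{i},\quad\text{with equality if $R=C(d,N)$ and $i\le d/2$.}
\end{equation}

The following notation is attached to an ASP-pair $(P,F)$ throughout. Let $W$ be the vertex set of $F$, let $I$ be the set of the other vertices of $P$, and put $m=|I|=n-d-s$. The set $I$ is connected: each of its vertices has an ascending path to the face of $P$ farthest from the hyperplane of $F$. Choose a point $y$ beyond $F$ and beneath all other facets, and put $Q=\conv(P\cup\{y\})$. The polytope $Q$ is simplicial, and its boundary arises from that of $P$ by replacing $F$ with the cone $y*\partial F$. For $v\in I$ the segment $[y,v]$ crosses the relative interior of $F$, so $\conv(F\cup\{y,v\})$ is a bipyramid over $F$. As $f_k(Q)-f_k(P)$ depends only on $F$,
\begin{equation}\label{eq:cap}
f_k(P)-f_k(\pyr F)=f_k(Q)-f_k(\bipyr F).
\end{equation}

\subsection{Cycles}
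A \emph{cycle of $r$-sets}, where $r\ge1$, is a nonempty finite family $Z$ of $r$-sets such that each $(r-1)$-set lies in an even number of members. A cycle is never a cone:
\begin{equation}\label{eq:cone}
\text{every vertex $x$ is avoided by some member of $Z$.}
\end{equation}
Indeed, if $x\in\tau\in Z$, then $\tau\setminus\{x\}$ lies in a second member. Let $z_j$ be the number of $j$-sets contained in members of $Z$. The next lemma is well known.

\begin{lemma}\label{lem:cycle}
A cycle $Z$ of $r$-sets has $z_j\ge\binom{r+1}{j}$ for $0\le j\le r$. If equality holds for some $j\ge1$, then $Z$ consists of the $r$-subsets of an $(r+1)$-set.
\end{lemma}

\begin{proof}
The cases $j=0$ and $r=1$ are clear. Otherwise take a vertex $x$ of some member, and a member $\sigma$ avoiding $x$. The sets $\tau\setminus\{x\}$ with $x\in\tau\in Z$ form a cycle of $(r-1)$-sets. By induction on $r$, at least $\binom{r}{j-1}$ of the $j$-sets being counted contain $x$. Another $\binom rj$ lie in $\sigma$, which gives the bound. If equality holds, then $\sigma$ is the only member avoiding $x$. All members of the symmetric difference of $Z$ and the family of $r$-subsets of $\sigma\cup\{x\}$ then contain $x$. By \eqref{eq:cone}, this symmetric difference is empty.
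\end{proof}

Our cycles arise as follows. Let $L$ be a pseudomanifold of positive dimension, and let $U$ be a set that meets some, but not all, facets of $L$. The \emph{frontier} $Z(L,U)$ is the family of ridges that lie in one facet meeting $U$ and one facet missing $U$. It is nonempty, and it is the boundary modulo $2$ of the family of facets meeting $U$. Hence it is a cycle. Each $\tau\in Z(L,U)$ is disjoint from $U$, and $\tau\cup\{u\}$ is a facet of $L$ for some $u\in U$.

\section{The lower bound theorem for almost simplicial polytopes}\label{sec:LBT}

To \emph{stack} over a simplex facet of a $d$-polytope is to glue a shallow pyramid onto it. This raises $f_k$ by
\[\beta_k=\binom dk\quad(0\le k\le d-2),\qquad\beta_{d-1}=d-1.\]
A polytope $S(d,n)$ is obtained from a simplex by $n-d-1$ stackings. A polytope $S(d,n,s)$ is obtained from the pyramid over $S(d-1,d+s)$ by $m-1=n-d-s-1$ stackings over facets other than the base. Dividing the base into its $s+1$ simplices adds $s$ ridges and $s$ facets, and produces the boundary complex of an $S(d,n)$. Hence, as in \cite{NPUY},
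\begin{equation}\label{eq:fS}
f_k(S(d,n,s))=\binom{d+1}{k+1}+(n-d-1)\beta_k-s\,\varepsilon_k,
\end{equation}
where $\varepsilon_k=1$ for $k\in\{d-2,d-1\}$ and $\varepsilon_k=0$ otherwise.

In the next two statements, $K$ is a simplicial $(d-1)$-sphere with $d\ge3$, and $U$ is a nonempty connected set of vertices that misses some facet of $K$. Call $v\in U$ \emph{exposed} if some facet meets $U$ in $v$ alone.

\begin{lemma}[after Barnette]\label{lem:order}
If $|U|\ge2$, then $U\setminus\{v\}$ is connected for some exposed vertex $v$.
\end{lemma}

\begin{proof}
Any member of $Z(K,U)$ provides an exposed vertex. Choose an exposed vertex $v$ and a component $C$ of $U\setminus\{v\}$ so that $|C|$ is as large as possible. Suppose that $U\setminus\{v\}$ has another component $C'$. By \eqref{eq:cone}, some $\tau\in Z(K,C')$ avoids $v$, and $\tau\cup\{v'\}$ is a facet for some $v'\in C'$. The vertices of $\tau$ are adjacent to $v'$ and lie outside $C'\cup\{v\}$, so they lie outside $U$. Thus $v'$ is exposed. But $C\cup\{v\}$ is a connected subset of $U\setminus\{v'\}$, contrary to the choice of $C$.
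\end{proof}

Let $K_U$ be the simplicial complex formed by the images of the faces of $K$ when all the vertices of $U$ are identified with a single vertex $u_0$. It need not be a sphere.

\begin{proposition}\label{prop:contract}
For $1\le k\le d-1$,
\[f_k(K)-f_k(K_U)\ge(|U|-1)\beta_k.\]
If $|U|\ge2$ and equality holds for some such $k$, then $U$ contains an edge whose link in $K$ is $\partial\rho$ for a set $\rho$ of $d-1$ vertices.
\end{proposition}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being trivial. Take $v$ as in Lemma~\ref{lem:order} and put $U'=U\setminus\{v\}$. The set $U'$ meets some facet of $\lk_K(v)$ because $U$ is connected, and misses another because $v$ is exposed. So $Z=Z(\lk_K(v),U')$ is a cycle of $(d-2)$-sets. Every subset $\tau$ of a member of $Z$ is disjoint from $U$, and $\tau\cup\{v,u_0\}$ is a face of $K_{U'}$.

Now $K_U$ arises from $K_{U'}$ by identifying $v$ with $u_0$, and each of its $k$-faces is the image of a $k$-face. If $|\tau|=k-1$, the $k$-face $\tau\cup\{v,u_0\}$ drops in dimension. If $|\tau|=k$, the $k$-faces $\tau\cup\{v\}$ and $\tau\cup\{u_0\}$ become equal. Therefore
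\begin{equation}\label{eq:step}
f_k(K_{U'})-f_k(K_U)\ge z_{k-1}+z_k\ge\beta_k.
\end{equation}
The last inequality is Lemma~\ref{lem:cycle}: the sum is at least $\binom{d-1}{k-1}+\binom{d-1}{k}$ for $k\le d-2$, and at least $\binom{d-1}{d-2}$ for $k=d-1$. The induction hypothesis for $U'$ now gives the bound.

Equality for $U$ forces equality in \eqref{eq:step} and for $U'$, so for the second claim we may assume that $U$ is an edge. Then $Z$ is the set of facets of $\lk_K(U)$, and the equality case of Lemma~\ref{lem:cycle} applies with $j=\min\{k,d-2\}$.
\end{proof}

For $P\in\Pl(d,n,s)$ define the \emph{excess} $e_k(P)=f_k(P)-f_k(S(d,n,s))$. In particular $e_0(P)=0$. For the facet $F$ we have $e_j(F)=f_j(F)-f_j(S(d-1,d+s))$, and we set $e_{d-1}(F)=0$.

\begin{theorem}[LBT for ASP]\label{thm:LBT}
Every ASP-pair $(P,F)$ satisfies \eqref{eq:rel-lower}, and $e_k(P)\ge0$ for $0\le k\le d-1$.
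\end{theorem}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. Take $K=\partial Q$ and $U=I$. This set is connected and misses the facets containing $y$. A face of $P$ with all its vertices in $W$ is a face of $F$, so the faces of $K$ that miss $I$ form $y*\partial F$. No vertex of $I$ is adjacent to $y$, and every facet of $F$ is joined to a vertex of $I$. Hence $K_I=(y*\partial F)\cup(u_0*\partial F)$, which is the boundary of $\bipyr F$. By \eqref{eq:cap} and Proposition~\ref{prop:contract},
\[\delta_k:=f_k(P)-f_k(\pyr F)-(m-1)\beta_k=f_k(K)-f_k(K_I)-(m-1)\beta_k\ge0.\]
This is \eqref{eq:rel-lower}. Since $f_k(\pyr F)=f_k(F)+f_{k-1}(F)$, where $f_{d-1}(F)=1$, the construction of $S(d,n,s)$ gives
\begin{equation}\label{eq:excess}
e_k(P)=\delta_k+e_k(F)+e_{k-1}(F).
\end{equation}
The last two terms vanish if $d=3$, when $F$ is a polygon. For $d\ge4$ they are nonnegative by induction on $d$, as $F\in\Pl(d-1,d+s,0)$.
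\end{proof}

We next determine the minimizers. A \emph{wall} of a $d$-polytope $P$ is a $(d-1)$-simplex, spanned by vertices of $P$, that does not lie in $\partial P$ although its relative boundary does. A polytope without walls is \emph{prime}. The walls of a simplicial polytope are its missing facets.

\begin{lemma}\label{lem:cut}
Let $(P,F)$ be an ASP-pair. A wall $\sigma$ cuts $P$ into two ASPs $P_1,P_2$ with fewer vertices, whose nonsimplex facets lie in $F$. If it cuts $F$, it does so along a wall of $F$. Moreover, $e_k(P)=e_k(P_1)+e_k(P_2)$ for $0\le k\le d-1$.
\end{lemma}

\begin{proof}
The hyperplane $H$ of $\sigma$ meets the interior of $P$, and the relative boundary of $\sigma$ lies in that of $P\cap H$. So $P\cap H=\sigma$. Suppose that a proper face $G$ of $P$ has vertices strictly on both sides of $H$. Then $G\cap H$ contains a relative interior point of $G$. It is also a face of $\sigma$, so it is spanned by some, but not all, of the vertices of $G$. Thus $G$ is not a simplex, $G=F$, and $F\cap H$ is a facet of $\sigma$ and a wall of $F$. Put $c=1$ if $F$ is cut in this way, and $c=0$ otherwise.

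No other proper face is cut, so the two halves of $P$ are ASPs, say $P_i\in\Pl(d,n_i,s_i)$, with $n_1+n_2=n+d$ and $s_1+s_2=s-c$. The faces of $\sigma$ belong to both halves. All of them are faces of $P$, except for $\sigma$ itself and, if $c=1$, the ridge $F\cap H$. If $c=1$, the facet $F$ also becomes two facets. Consequently
\[f_k(P_1)+f_k(P_2)-f_k(P)=c\,\varepsilon_k+\begin{cases}\binom{d}{k+1}&\text{if }k\le d-2,\\ 2&\text{if }k=d-1.\end{cases}\]
The right side equals $c\,\varepsilon_k+\binom{d+1}{k+1}-\beta_k$. By \eqref{eq:fS}, so does $f_k(S(d,n_1,s_1))+f_k(S(d,n_2,s_2))-f_k(S(d,n,s))$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $(P,F)$ be an ASP-pair with $d\ge4$. Suppose that $P$ is prime and that $e_k(P)=0$ for some $1\le k\le d-1$. Then $P$ is a pyramid over $F$, and $F$ is prime. If $d\ge5$, then $P$ is a simplex.
\end{lemma}

\begin{proof}
All three terms on the right of \eqref{eq:excess} vanish. Suppose that $m\ge2$. By Proposition~\ref{prop:contract}, the sphere $K=\partial Q$ has an edge $\{v,w\}\subseteq I$ with link $\partial\rho$, where $|\rho|=d-1\ge3$. Note that $y\notin\rho$.

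We claim that $\rho\in K$ or $\rho\subseteq W$. If neither holds, a bistellar move produces a sphere $K'$: remove the faces containing $\{v,w\}$, and add $\rho$, $\rho\cup\{v\}$ and $\rho\cup\{w\}$. This removes $\binom{d-1}{k-1}$ faces of dimension $k$. It adds none if $k=1$, and at most $2<d-1$ otherwise. Hence $f_k(K')<f_k(K)$. In $K'$ the set $I$ still misses a facet. It is still connected, because the only edge lost is $\{v,w\}$, and both its ends are adjacent to a vertex of $\rho\cap I$. Finally $K_I\subseteq K'_I$, since dropping $w$ from a face that contains $\{v,w\}$ does not change its image. Proposition~\ref{prop:contract} for $K'$, together with $\delta_k=0$, gives
\[f_k(K')\ge f_k(K_I)+(m-1)\beta_k=f_k(K),\]
a contradiction. The claim follows, and in either case $\conv\rho\subseteq\partial P$.

For each $x\in\rho$, the set $(\rho\setminus\{x\})\cup\{v\}$ is a ridge of $P$, and its affine hull misses the vertex $x$. So $\rho\cup\{v\}$ spans a $(d-1)$-simplex whose relative boundary lies in $\partial P$. As $P$ is prime, this simplex lies in a facet of $P$. That facet contains $v$, so it is not $F$, and it must be $\rho\cup\{v\}$ itself. Likewise $\rho\cup\{w\}$ is a facet. Now every $d$-subset of $\rho\cup\{v,w\}$ is a facet of the pseudomanifold $K$, so $K$ has no further facets. This is absurd, as $y$ is a vertex of $K$.

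Thus $m=1$ and $P=\pyr F$. The pyramid over a wall of $F$ would be a wall of $P$, so $F$ is prime. We also have $e_j(F)=0$ for $j=\min\{k,d-2\}$. If $d\ge5$, what we have just proved applies to the simplicial polytope $F$ and any of its facets. Hence $F$ is a pyramid over a simplex, and $P$ is a simplex.
\end{proof}

By Lemma~\ref{lem:cut} we can cut an ASP along walls until all the pieces are prime. The result is a \emph{prime decomposition}, and the pieces are its \emph{prime factors}.

\begin{theorem}[Characterization of minimizers]\label{thm:min}
Let $(P,F)$ be an ASP-pair with $P\in\Pl(d,n,s)$ and $d\ge4$, and fix any prime decomposition of $P$. The following are equivalent.
\begin{enumerate}
\item $f_k(P)=f_k(S(d,n,s))$ for some $1\le k\le d-1$.
\item $f_k(P)=f_k(S(d,n,s))$ for all $0\le k\le d-1$.
\item If $d\ge5$, every prime factor is a simplex. If $d=4$, every prime factor is either a simplex with no facet in $F$, or a pyramid over a prime factor of $F$.
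\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Excess is additive and nonnegative, so each prime factor $P_i$ has $e_k(P_i)=0$, and Lemma~\ref{lem:prime} applies to it. If $d\ge5$, or if $P_i$ has no facet in $F$ and is therefore simplicial, then $P_i$ is a simplex. Otherwise $P_i$ is a pyramid over its facet $F_i\subseteq F$, and $F_i$ is prime. The polytopes $F_i$ arise from $F$ by cutting along walls, so they are prime factors of $F$. This proves (3).

A simplex has zero excess. So does a pyramid over a simplicial $3$-polytope, by \eqref{eq:excess} and Euler's formula. Hence (3) implies (2) by additivity. Clearly (2) implies (1).
\end{proof}

\begin{remark}
In \cite[Sec.~3]{NPUY}, condition (3) is phrased in terms of the sphere $\Delta$ obtained from $\partial P$ by subdividing $F$ along its missing facets, and the cuts are made along the missing facets of $\Delta$. These are exactly the walls of $P$. Indeed, by the proof of Lemma~\ref{lem:cut}, each facet of a wall is a face of $P$ or a missing facet of $F$. Conversely, a missing facet of $\Delta$ has its boundary in $\partial P$, and if it lay in $\partial P$ it would be a cell of $\Delta$. So the two characterizations coincide.
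\end{remark}

\section{The upper bound theorem for almost simplicial polytopes}\label{sec:UBT}

\subsection{Almost cyclic polytopes}
We use the following fact about minors of Pascal's triangle \cite{Ton73,GV85}. For integers $0\le a_0<\dots<a_d$ and $0\le b_0<\dots<b_d$, the determinant of the matrix with entries $\binom{a_i}{b_j}$ is nonnegative, and it is positive if $a_i\ge b_i$ for all $i$. Put
\[\gamma_s(t)=\left(\binom t1,\dots,\binom t{d-1},\binom t{d+s}\right),\qquad C(d,n,s)=\conv\{\gamma_s(0),\dots,\gamma_s(n-1)\}.\]
We label the points by their parameters and let $W=\{0,\dots,d+s-1\}$. The curve $\gamma_0$ is a linear image of the moment curve, so $C(d,n,0)=C(d,n)$. Recall Gale's evenness condition: a $d$-set is a facet of $C(d,n)$ exactly when an even number of its elements lie between any two labels outside it.

\begin{proposition}\label{prop:cyclic}
The polytope $C(d,n,s)$ belongs to $\Pl(d,n,s)$. Its facets are a copy $F$ of $C(d-1,d+s)$ with vertex set $W$, and the facets of $C(d,n)$ not contained in $W$. For $0\le k\le d-1$,
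\begin{equation}\label{eq:fC}
f_k(C(d,n,s))=f_k(\pyr C(d-1,d+s))+f_k(C(d,n))-f_k(C(d,d+s+1)).
\end{equation}
\end{proposition}

\begin{proof}
The first $d-1$ coordinates place the points on a moment curve, so all of them are vertices. The last coordinate is zero on $W$ and positive elsewhere, which gives the facet $F$. If $a_0<\dots<a_d$ and $a_d\notin W$, then the matrix with rows $(1,\gamma_s(a_i))$ has positive determinant, by the fact above with $(b_j)=(0,1,\dots,d-1,d+s)$. So any $d+1$ vertices not all in $W$ are affinely independent, and have the same orientation as in $C(d,n)$. It follows that the facets other than $F$ are simplices, and that they are the facets of $C(d,n)$ not contained in $W$.

The two polytopes therefore have the same faces not contained in $W$, and
\[f_k(C(d,n,s))-f_k(C(d,n))=f_k(F)-\#\{\text{$k$-faces of $C(d,n)$ contained in $W$}\}.\]
The right side is the same for all $n\ge d+s+1$. Indeed, a face of $C(d,n)$ contained in $W$ is a face of the subpolytope $C(d,d+s+1)$. Conversely, a face of $C(d,d+s+1)$ that avoids the last vertex lies in a facet that avoids it, and such a facet satisfies Gale's condition for every larger $n$. Since $C(d,d+s+1,s)=\pyr F$, we obtain \eqref{eq:fC}.
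\end{proof}

\begin{remark}
The almost cyclic polytope of \cite{NPUY} is, up to an affine map, the one obtained by replacing the last coordinate of $\gamma_s$ with
\[c^{\,t-d-s}\binom{t}{d+s}=\sum_{j\ge d+s}(c-1)^{j-d-s}\binom{j}{d+s}\binom tj,\qquad c=(n-1)^{d-1}.\]
By linearity in the last column, the determinants above remain positive. So that polytope has the facets listed in Proposition~\ref{prop:cyclic}, and is combinatorially the same as ours.
\end{remark}

\subsection{Proof of the upper bound}
Deleting a vertex of given degree costs the most in a cyclic polytope.

\begin{lemma}\label{lem:delete}
Let $R$ be a $d$-polytope with at least $d+2$ vertices, no $d+1$ of them on a hyperplane. Let $v$ be a vertex with at most $N-1$ neighbors, where $N\ge d+2$, and let $R^-$ be the convex hull of the other vertices. Then
\[h_i(R)-h_i(R^-)\le h_i(C(d,N))-h_i(C(d,N-1))\qquad(0\le i\le d).\]
\end{lemma}

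\begin{proof}
The faces of $R$ that avoid $v$ form a complex $A$, which is generated by the facets of $R^-$ not visible from $v$. There is a line shelling of $R^-$ that begins with the visible facets, and its reverse is also a shelling (\cite{BM71}; see \cite[Sec.~8.2]{Zie95}). So $A$ is an initial segment of a shelling of $R^-$, and $h_i(A)\le h_i(R^-)$. The remaining proper faces of $R$ are the joins of $v$ with the faces in the boundary of the vertex figure $R/v$. Hence
\begin{equation}\label{eq:pascal}
h_i(R)=h_i(A)+h_{i-1}(R/v)\le h_i(R^-)+h_{i-1}(R/v).
\end{equation}
Since $R/v$ is a simplicial $(d-1)$-polytope with at most $N-1$ vertices, \eqref{eq:McM} gives, for $1\le i\le d/2$,
\[h_{i-1}(R/v)\le\binom{N-d-2+i}{i-1}=h_i(C(d,N))-h_i(C(d,N-1)).\]
The case $i=0$ is trivial, and the Dehn--Sommerville equations cover $i>d/2$.
\end{proof}

\begin{theorem}[UBT for ASP]\label{thm:UBT}
Every ASP-pair $(P,F)$ with $P\in\Pl(d,n,s)$ satisfies \eqref{eq:rel-upper}, and $f_k(P)\le f_k(C(d,n,s))$ for $0\le k\le d-1$.
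\end{theorem}

\begin{proof}
Write $I=\{v_1,\dots,v_m\}$ and $Q_j=\conv(W\cup\{y,v_1,\dots,v_j\})$. Then $Q_m=Q$, the polytope $Q_1$ is a bipyramid over $F$, and each segment $[y,v_j]$ meets the interior of $Q_1$. As $Q$ and $Q_1$ are simplicial, we can perturb the vertices into general position while keeping both combinatorial types and the property of the segments.

For $j\ge2$, the vertex $v_j$ of $Q_j$ is not adjacent to $y$, so it has at most $d+s+j-1$ neighbors. Apply Lemma~\ref{lem:delete} with $R=Q_j$, $v=v_j$ and $N=d+s+j$, and sum over $j=2,\dots,m$:
\begin{equation}\label{eq:hrel}
h_i(Q)-h_i(\bipyr F)\le h_i(C(d,n))-h_i(C(d,d+s+1))\qquad(0\le i\le d).
\end{equation}
Taking nonnegative linear combinations and using \eqref{eq:cap} gives \eqref{eq:rel-upper}. The classical UBT for $F$ gives $f_k(\pyr F)\le f_k(\pyr C(d-1,d+s))$. Adding the two inequalities and comparing with \eqref{eq:fC} finishes the proof.
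\end{proof}

Theorems~\ref{thm:LBT}, \ref{thm:min} and~\ref{thm:UBT} together prove Theorems~\ref{thm:main} and~\ref{thm:relative}.

\begin{remark}
The bounds in \cite[Sec.~4]{NPUY} on the $h$-numbers of the ball $P'=\partial P\setminus\{F\}$ also follow. The left side of \eqref{eq:hrel} equals $h_i(P')-h_i(F)$, so \eqref{eq:McM} yields
\begin{align*}
h_k(P')&\le\binom{n-d-1+k}{k}&&(0\le k\le(d-1)/2),\\
h_{d-k}(P')&\le\binom{n-d-1+k}{k}-\binom{s+k-1}{k}&&(1\le k\le d/2).
\end{align*}
Even the inequality in \eqref{eq:McM} need not be quoted: it follows from \eqref{eq:pascal} and Pascal's rule, by induction on the dimension and the number of vertices. We do not claim this last observation as new.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS16}
K.~A. Adiprasito and R.~Sanyal, \emph{Relative Stanley--Reisner theory and upper bound theorems for Minkowski sums}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016), 99--163.

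\bibitem{BD08}
B.~Bagchi and B.~Datta, \emph{Lower bound theorem for normal pseudomanifolds}, Expo. Math. \textbf{26} (2008), 327--351.

\bibitem{Bar71}
D.~W. Barnette, \emph{The minimum number of vertices of a simple polytope}, Israel J. Math. \textbf{10} (1971), 121--125.

\bibitem{Bar73}
D.~W. Barnette, \emph{A proof of the lower bound conjecture for convex polytopes}, Pacific J. Math. \textbf{46} (1973), 349--354.

\bibitem{BB99}
G.~Blind and R.~Blind, \emph{Shellings and the lower bound theorem}, Discrete Comput. Geom. \textbf{21} (1999), 519--526.

\bibitem{Bro83}
A.~Br{\o}ndsted, \emph{An introduction to convex polytopes}, Graduate Texts in Mathematics, vol.~90, Springer, New York, 1983.

\bibitem{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{CJT}
J.~Cruickshank, B.~Jackson and S.~Tanigawa, \emph{Global rigidity of triangulated manifolds}, arXiv:2204.02503.

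\bibitem{Fog88}
A.~Fogelsanger, \emph{The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem{GV85}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Gru03}
B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics, vol.~221, Springer, New York, 2003.

\bibitem{Kal87}
G.~Kalai, \emph{Rigidity and the lower bound theorem. I}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem{Kal94}
G.~Kalai, \emph{Some aspects of the combinatorial theory of convex polytopes}, Polytopes: abstract, convex and computational (Scarborough, ON, 1993), Kluwer, Dordrecht, 1994, pp.~205--229.

\bibitem{McM70}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{NPUY}
E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{Almost simplicial polytopes: the lower and upper bound theorems}, Canad. J. Math. \textbf{72} (2020), 537--556; arXiv:1510.08258.

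\bibitem{Ton73}
P.~C. Tonne, \emph{A regular determinant of binomial coefficients}, Proc. Amer. Math. Soc. \textbf{41} (1973), 17--23.

\bibitem{Whi84}
W.~Whiteley, \emph{Infinitesimally rigid polyhedra. I. Statics of frameworks}, Trans. Amer. Math. Soc. \textbf{285} (1984), 431--465.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
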